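# A Weyl law for the bound states of the strongly coupled polaron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitrouskas and Seiringer proved that the number of bound states of the Fröhlich polaron at total momentum $P=o(\alpha)$ diverges as the coupling $\alpha$ tends to infinity. We determine its asymptotics, with the sharp constant, in this whole momentum range. The number is of order $\min\{\alpha,(\alpha/|P|)^{3/2}\}$. We also prove their conjecture that each excited energy band converges to the prediction of Bogoliubov theory.

## 1. Results

On the bosonic Fock space over $L^2(\mathbb R^3)$ consider

$$H(P)=\alpha^2(P-P_f)^2+N-\alpha\phi(v),\qquad v(y)=\frac1{2\pi^2|y|^2}.$$

Here $N$ is the number operator, $P_f$ is the field momentum, and $\phi=a+a^\dagger$. This is $\alpha^2$ times the fiber Hamiltonian of [MS], so a phonon has energy one. Let $E=\inf\sigma(H(0))$. It is known [Mø, LMM] that

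$$H(P)\ge E,\qquad \sigma_{\rm ess}(H(P))=[E+1,\infty).$$

For $\beta\ge0$, let $\mathcal N(\alpha,P,\beta)$ be the number of eigenvalues of $H(P)$ below $E+1-\beta$, with multiplicity. Thus $\mathcal N(\alpha,P,0)$ counts the whole discrete spectrum. Let $\mu_n(\alpha,P)$, $n\ge0$, be the min-max values of $H(P)-E$.

The Pekar functional of a real field $w\in L^2(\mathbb R^3)$ is

$$\mathcal F(w)=\|w\|^2+\inf\sigma(-\Delta-2v*w).$$

Its minimum $e_{\rm P}$ is attained exactly at the translates of $g=v*\psi^2$, where $\psi>0$ is the normalized radial Pekar minimizer [Li]. Put $M=\frac23\|\nabla g\|^2$. Let $\mathsf H$ be one half of the second derivative of $\mathcal F$ at $g$. Let $0=\Lambda_0<\Lambda_1\le\dots<1$ be the eigenvalues below $1$ of $d\Gamma(\sqrt{\mathsf H})$ on the Fock space over $(\ker \mathsf H)^\perp$.

### Previous results

The main theorem of [MS] states that $\mathcal N(\alpha,P,0)\to\infty$ if $|P|/\alpha\to0$. It gives no rate and no upper bound. It follows from

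$$E=\alpha^2e_{\rm P}+\tfrac12\operatorname{Tr}(\sqrt{\mathsf H}-1)+o(1),\tag{1.1}$$

proved in [MMS, BS1], and a trial state estimate. Together these give, for fixed $n$,

$$\mu_n(\alpha,P)\le\min\Big\{1,\Lambda_n+\frac{|P|^2}{2M\alpha^2}\Big\}+o(1)\quad\text{uniformly in }P.\tag{1.2}$$

Brooks and Seiringer [BS2] proved the matching lower bound for $n=0$. For $n\ge1$ it is conjectured in [MS, Remark 2.2].

Among later results, Brooks [Br] proved the Landau–Pekar formula for the effective mass, and Brooks and Mitrouskas [BM] expanded the low eigenvalues of the *confined* polaron. Excited bound states are absent at weak coupling [Se, Mi]. At fixed coupling, the discrete spectrum is empty for large momentum [Sc]. To my knowledge, neither a growth rate nor the finiteness of $\mathcal N(\alpha,0,0)$ at strong coupling was known.

### New results

Set $K=\min\{\alpha^{1/3},(\alpha/|P|)^{1/2}\}$.

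**Theorem 1.** *Let $\alpha\to\infty$, $|P|/\alpha\to0$ and $0\le\beta=O(K^{-4})$. Then*

$$\mathcal N(\alpha,P,\beta)=\frac{1+o(1)}{(2\pi)^3}\,\left|\Big\{(y,k)\in\mathbb R^6:\ \frac{|P-k|^2}{2M\alpha^2}+\beta<\frac{2\psi(y)^2}{|k|^4}\Big\}\right|,$$

*and the right side is of order $K^3$. In particular,*

$$\mathcal N(\alpha,P,0)\sim\begin{cases}\dfrac{\sqrt M}{3\pi^2}\,\alpha\displaystyle\int\psi, & |P|\ll\alpha^{1/3},\\[3mm] \dfrac1{6\pi^2}\Big(\dfrac{2\sqrt M\,\alpha}{|P|}\Big)^{3/2}\displaystyle\int\psi^{3/2}, & \alpha^{1/3}\ll|P|\ll\alpha.\end{cases}$$

**Theorem 2.** *For every $n\ge0$,*

$$\lim_{\alpha\to\infty}\ \sup_{P\in\mathbb R^3}\Big|\mu_n(\alpha,P)-\min\Big\{1,\Lambda_n+\frac{|P|^2}{2M\alpha^2}\Big\}\Big|=0.$$

At $P=0$, most bound states lie within $O(\alpha^{-4/3})$ of the threshold, which is far below the known accuracy of (1.1). We therefore build one-phonon states on the exact ground state. On a subspace of codimension $o(K^3)$, all errors are small compared with the recoil energy $|P-k|^2/(2M\alpha^2)$. This lets us count all the way up to the threshold.

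Several ideas come from earlier work. The picture of a phonon bound to a heavy polaron is classical; see [LR]. Collective coordinates go back to Bogoliubov and Tyablikov; see also [Gr]. Boosting the exact ground state with an approximate polaron position is the idea of [Br], although our position variable is different. Lemma 3 adapts the mode reduction of [LT]. A Birman–Schwinger analysis at the threshold was used at weak coupling in [Se].

## 2. Preliminaries

Throughout, $\alpha$ is large, and the estimates in Sections 2–4 are uniform in $P$. The symbol $\alpha^C$ denotes a bound by some fixed power. We write $f_y=\tau_yf=f(\cdot-y)$. A dot denotes the bilinear pairing, and repeated indices are summed.

### Facts about the Pekar problem

Besides (1.1) and the results quoted above, we use the following.

**(F1)** [Li, MMS] The function $\psi$ is smooth and decays exponentially, together with its derivatives. The operator $h=-\Delta-2v*g+\|g\|^2-e_{\rm P}$ satisfies $h\psi=0$ and $h\ge c(1-\Delta)$ on $\psi^\perp$. Since $v*f=|\nabla|^{-1}f$, the function $|k|\hat g(k)$ is Schwartz, and $|\partial^\nu g(y)|\le C_\nu\langle y\rangle^{-2-|\nu|}$.

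**(F2)** [FRS, Lemma 2.7] For all real $w\in L^2$, $\ \mathcal F(w)\ge e_{\rm P}+c\inf_z\|w-g_z\|^2$.

**(F3)** [MMS; MS, Lemma 2.1] We have $\mathsf H=1-4\mathsf T$, where $\langle f,\mathsf Tf\rangle=\langle(v*f)\psi,h^{-1}(v*f)\psi\rangle$ and $h^{-1}$ is the reduced resolvent. The operator $\mathsf T$ is trace class. The kernel of $\mathsf H$ has the orthonormal basis $n_j=\sqrt{2/M}\,\partial_jg$, $j=1,2,3$, and $\mathsf H\ge c>0$ on its orthogonal complement.

### Gaussian representation

We realize Fock space as the $L^2$ space of white noise $\phi$, with expectation $\mathbb E$. Let $D$ be the Gaussian gradient. Then $a(f)=\bar f\cdot D$, $a^\dagger(f)=D^*f$ and $N=D^*D$. On $\mathcal H=L^2(dx\otimes d\mathbb P)$ put

$$\mathbb D=(\alpha\nabla_x,D),\qquad \mathcal L=\mathbb D^*\mathbb D,\qquad H=\mathcal L-\alpha\phi(v_x),\qquad A=H-E.$$

Translations act by $(\mathcal U_y\Phi)(x,\phi)=\Phi(x+y,\tau_y\phi)$. Functions fixed by all $\mathcal U_y$ are called *invariant*.

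The fiber $\mathcal H_P$ consists of the functions with $\mathcal U_y\Phi=e^{iP\cdot y}\Phi$, with norm $\|\Phi\|^2=\mathbb E|\Phi(0,\cdot)|^2$. On $\mathcal H_P$ the same expression $H$ defines $H(P)$. We write $\|\Phi\|_+^2=\langle\Phi,(A+1)\Phi\rangle$, and $\|\cdot\|_-$ for the dual norm.

Let $v^L$ be $v$ with its Fourier transform restricted to $|k|\le L$. The commutator estimate of Lieb and Yamazaki [LY] gives, for every real orthogonal projection $\Pi$ on $L^2(\mathbb R^3)$,

$$|\langle\Phi,\phi(\Pi(v_x-v^L_x))\Phi\rangle|\le CL^{-1/2}\|\nabla_x\Phi\|\,\|(N+1)^{1/2}\Phi\|.\tag{2.1}$$

In particular $\mathcal L\le2H+C\alpha^2$.

Let $\Psi\in\mathcal H_0$ be a real normalized ground state. It satisfies

$$\|N^m\Psi\|_+\le\alpha^{C_m}.\tag{2.2}$$

Indeed, put $F=\min(N,n)^m$. The interaction changes $N$ by one, so (2.1) gives

$$\langle F\Psi,AF\Psi\rangle=-\tfrac12\langle\Psi,[F,[F,H]]\Psi\rangle\le\alpha^C\|(N+1)^{m-1}\Psi\|_+^2$$

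uniformly in $n$. Since $N\le 2A+C\alpha^2$, induction on $m$ proves (2.2).

### The Bogoliubov Hamiltonian

Put $\phi'=\phi-2\alpha g$, $N'=(D-\alpha g)^*(D-\alpha g)$ and $q_j=\phi(n_j)=\phi'(n_j)$. Let $\Pi_0$ be the projection onto $\ker\mathsf H$, and define

$$\Omega=(\mathsf H+\Pi_0)^{1/2},\qquad E_B=\tfrac12\operatorname{Tr}(\Omega-1)\le0,\qquad \mathbb H=N'-\phi'\cdot\mathsf T\phi'+\tfrac14|q|^2-E_B.$$

After conjugation by the Weyl operator of $\alpha g$, the operator $\mathbb H$ does not depend on $\alpha$. A Bogoliubov transformation that fixes the modes $n_j$ turns it into $d\Gamma(\Omega)$ [MS, Lemma 2.3]. Hence

$$N'+1\le C(\mathbb H+1),\qquad a^\dagger(n_j)a(n_j)\le\mathbb H.\tag{2.3}$$

Let $\Upsilon$ be the ground state of $\mathbb H$. The transformation sends $a^\dagger(f)\Upsilon$, for $f\perp g$, to the one-particle vector $\frac12(\Omega^{1/2}+\Omega^{-1/2})f$. Finally, (1.1) reads

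$$E=\alpha^2e_{\rm P}+E_B-\tfrac32+o(1).\tag{2.4}$$

## 3. The position of the polaron

### Construction

Put $R=\alpha^{1/2}$. Let $\mathcal B_0=\{\partial_1g,\partial_2g,\partial_3g\}$, and let $\mathcal B_L=\mathcal B_0\cup\{g,v^L\}$ for $L\ge1$. For a field $w$, write $w^b(y)=w\cdot b_y$ and

$$\|w\|_{x,L}^2=\sum_{b\in\mathcal B_L}\int e^{-\langle(y-x)/R\rangle}\Big(R^{-2}|w^b|^2+\sum_{1\le|\nu|\le8}|\partial^\nu w^b|^2\Big)dy.$$

The Sobolev and Hölder inequalities and (F1) give, for any orthonormal basis $(e_n)$,

$$\|w\|_{x,L}\le C_L\|w\|_2,\qquad\sum_n\|e_n\|_{x,L}^2\le C_LR^3,\qquad\|w\|_{x,0}\le CR^{3/2}\|w\|_6.\tag{3.1}$$

In particular $\|\phi\|_{x,L}$ is almost surely finite. They also give, with $C$ independent of $L$,

$$|\partial^\nu w^b(y)|\le C\|w\|_{x,L}\qquad(b\in\mathcal B_L,\ |y-x|\le4R,\ |\nu|\le6).\tag{3.2}$$

Consider $s(y)=\phi((\nabla g)_y)/(2\alpha)\in\mathbb R^3$. For $\phi=2\alpha g_z$ one has $s(z)=0$ and $\nabla s(z)=\frac M2 I$. By (3.2) and the inverse function theorem, there are $r_0,\delta_0\in(0,1)$ with the following property. If $|z-x|\le3R$ and $d=\|\phi/2\alpha-g_z\|_{x,0}\le3\delta_0$, then $s$ has exactly one zero in $B(z,r_0)$. This zero lies within $Cd$ of $z$, and on that ball

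$$\nabla s(y)=\tfrac M2\big(I+O(d+|y-z|)\big).\tag{3.3}$$

By (3.2), two such points $z,z'$ satisfy

$$\|\nabla g_z-\nabla g_{z'}\|^2=2\langle\nabla g_z-\nabla g_{z'},\nabla g_z\rangle\le C\delta_0.$$

So $|z-z'|<r_0$ if $\delta_0$ is small. Consequently $s$ has at most one zero $X_0$ with $|X_0-x|<3R$ and $\|\phi/2\alpha-g_{X_0}\|_{x,0}<3\delta_0$. Define the invariant functions

$$\rho_L=R^{-2}|X_0-x|^2+\delta_0^{-2}\|\phi/2\alpha-g_{X_0}\|_{x,L}^2,$$

with $\rho_L=\infty$ if $X_0$ does not exist. Note that $\rho_L\ge\rho_0$.

Let $\theta$ be smooth and constant on $[2,\infty]$. By the implicit function theorem, $\theta(\rho_L)$ is a $C^4$ function of $x$ and $\phi/2\alpha$, with bounded derivatives with respect to $\|\cdot\|_{x,L}$. Each $x$-derivative gains a factor $R^{-1}$, because $X_0$ is locally independent of $x$. Thus

$$|\mathbb D\theta(\rho_L)|^2\le C\alpha,\qquad|D\theta(\rho_L)|\le C/\alpha.\tag{3.4}$$

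Fix a smooth $\theta_0$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. The *position of the polaron* is

$$X=x+\theta_0(\rho_0)(X_0-x).$$

It satisfies $\mathcal U_yX=X+y$ and $|X-x|\le2R$. Define

$$\mathcal G=\{\rho_0<1\},\qquad\tilde D=D-\alpha g_X,\qquad\Gamma_{jl}=\mathbb DX_j\cdot\mathbb DX_l,$$

$$\dot X_j=[A,X_j]=(\mathcal LX_j)-2\,\mathbb DX_j\cdot\mathbb D.$$

The operator $\dot X_j$ is real and antisymmetric.

On $\mathcal G$ we have $s(X)=0$. Differentiating this identity gives

$$\begin{gathered}\nabla_xX=0,\qquad DX=-\frac{(\nabla s(X))^{-1}(\nabla g)_X}{2\alpha},\\ \Gamma_{jl}=\frac{\delta_{jl}+O(\sqrt{\rho_0})}{2M\alpha^2},\qquad\mathcal LX_j=O(\alpha^{-2}).\end{gathered}\tag{3.5}$$

For the last bound, write $NX_j=\phi\cdot DX_j-\operatorname{Tr}D^2X_j$. The first term vanishes since $s(X)=0$, and $D^2X_j$ has bounded rank and norm $O(\alpha^{-2})$.

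Everywhere, $|\mathbb DX_j|+|\mathcal LX_j|\le\alpha^C$. This follows from (3.1), since $\|\phi/2\alpha\|_{x,0}$ is bounded where $X\ne x$. In the same way, for $F\in\{X_j,\mathbb DX_j,\mathcal LX_j\}$,

$$|DF|\le\alpha^C,\qquad|f\cdot DF|\le\alpha^C\|f\|_6.\tag{3.6}$$

On $\mathcal G$ these functions depend only on $X$, $\nabla s(X)$ and $\nabla^2s(X)$. Therefore

$$f\cdot DF=0\ \text{ on }\mathcal G\qquad\text{if }f\perp(\partial^\nu g)_X\text{ for }1\le|\nu|\le3.\tag{3.7}$$

### Concentration

**Lemma 3.** *Fix $L$ and $t\in(0,1]$. For $\Phi$ in the form domain of $H(P)$ and every $n$,*

$$\|\tilde D\Phi\|^2+\alpha^2\|1_{\rho_L\ge t}\Phi\|^2\le C\langle\Phi,A\Phi\rangle+o(\alpha^2)\|\Phi\|^2,\tag{3.8}$$

$$\alpha^2\|1_{\rho_L\ge t}\Phi\|^2\le C_n\big(\langle\Phi,A\Phi\rangle+\alpha^{-n}\|\Phi\|^2\big).\tag{3.9}$$

*Moreover,*

$$\|1_{\rho_L\ge t}\Psi\|+\|1_{\rho_L\ge t}\mathbb D\Psi\|=O(\alpha^{-\infty}).\tag{3.10}$$

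*Proof.* Fix $\varepsilon>0$ and let $\|\Phi\|=1$. Multiply $\Phi$ by a real normalized $\vartheta\in C_c^\infty(\mathbb R_x^3)$ with $\|\nabla\vartheta\|^2\le\varepsilon$. This gives a state in $\mathcal H$, whose expectations we denote by $\langle\cdot\rangle$. The left side of (3.8) is unchanged, and the energy increases by at most $\varepsilon\alpha^2$.

For each $L'$, the set $\{v_x^{L'}:x\in\operatorname{supp}\vartheta\}$ is compact in $L^2$. So by (2.1) there is a real finite-rank projection $\Pi$, independent of $\alpha$ and with range in the Schwartz space, such that

$$\alpha|\langle\phi(\Pi^\perp v_x)\rangle|\le\varepsilon\langle A+\alpha^2\rangle.$$

Put $w=\Pi\phi/2\alpha$. Writing the modes in $\operatorname{Ran}\Pi$ as harmonic oscillators gives

$$N=(D-\alpha w)^*(D-\alpha w)+\alpha^2\|w\|^2-\tfrac12\operatorname{rank}\Pi.$$

Since $E\le\alpha^2e_{\rm P}$, (F2) yields

$$\|(D-\alpha w)\vartheta\Phi\|^2+c\alpha^2\big\langle\inf_z\|w-g_z\|^2\big\rangle\le(1+\varepsilon)\langle A\rangle+\varepsilon\alpha^2+\tfrac12\operatorname{rank}\Pi.\tag{3.11}$$

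Let $Z=\inf_z\|w-g_z\|+\|\Pi^\perp\phi/2\alpha\|_{x,L}$. We claim that, pointwise for $x\in\operatorname{supp}\vartheta$,

$$1_{\rho_L\ge t}+\|w-g_X\|\le CZ,\tag{3.12}$$

with $C$ independent of $\Pi$. Only small $Z$ needs an argument. Choose $z$ with $\|w-g_z\|\le2Z$. Then $\|\Pi g_z\|\ge\|g\|/2$, so $|z|$ is bounded independently of $\alpha$, and $|z-x|=o(R)$. Also $\|\phi/2\alpha-g_z\|_{x,L}\le CZ$. Hence $X_0$ exists, $|X_0-z|\le CZ$, $\rho_L<t$ and $X=X_0$. This proves (3.12).

By (3.1) and the inequality $\phi(e)^2\le4a^\dagger(e)a(e)+2$ for real unit vectors $e$,

$$\langle\|\Pi^\perp\phi\|_{x,L}^2\rangle\le C\big(\|\Pi^\perp D\vartheta\Phi\|^2+R^3\big).$$

The first term on the right is controlled by (3.11), and $R^3=o(\alpha^2)$. Since $\varepsilon$ is arbitrary, (3.11) and (3.12) give (3.8).

Next choose smooth functions $\chi,\bar\chi$ of $\rho_L$ with $\chi^2+\bar\chi^2=1$, $\chi=1$ for $\rho_L\le t/2$, and $\chi=0$ for $\rho_L\ge t$. The IMS formula and (3.4) give

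$$\langle\chi\Phi,A\chi\Phi\rangle+\langle\bar\chi\Phi,A\bar\chi\Phi\rangle\le\langle\Phi,A\Phi\rangle+C\alpha\|1_{\rho_L\ge t/2}\Phi\|^2.\tag{3.13}$$

The first term is nonnegative. By (3.8) with $t/2$, the second is at least $c\alpha^2\|\bar\chi\Phi\|^2$. Iterating with $t/2,t/4,\dots$ proves (3.9).

For $\Phi=\Psi$, (3.9) and (3.13) give $\|\bar\chi\Psi\|_+=O(\alpha^{-\infty})$, which implies (3.10). ∎

## 4. Reduction to the Bogoliubov Hamiltonian

Let $G(y)=c_\alpha\theta_0(\alpha|y|^2)e^{-M\alpha^2|y|^2/2}$, normalized in $L^2$. Let $\chi$ be the cutoff in (3.13), which depends on $L$ and $t$. For $\Phi\in\mathcal H_P$ define

$$\Phi^\sharp=G(X)\chi\Phi=\psi\otimes\Phi_0+\alpha^{-1}\Phi_1\in\mathcal H,$$

where $\Phi_1$ is orthogonal to $\psi$ in the variable $x$. Translation invariance of white noise gives

$$\int\mathbb EF(x,\cdot)\,dx=\mathbb E\int(\mathcal U_yF)(0,\cdot)\,dy.\tag{4.1}$$

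Thus $\|\Phi^\sharp\|=\|\chi\Phi\|$, and in the state $\Phi^\sharp$ the variable $X$ has density $\|\chi\Phi\|^2G^2$.

**Proposition 4.** *There is a constant $C_0$ with the following property. For every $\eta\in(0,1)$ one can choose $L$ and $t\le\eta$ such that, for large $\alpha$ and all $\Phi$ in the form domain of $H(P)$,*

$$\langle\Phi_0,\mathbb H\Phi_0\rangle+\alpha^{-2}\langle\Phi_1,N'\Phi_1\rangle\le\langle\Phi,A\Phi\rangle+\eta\|\Phi\|_+^2,\tag{4.2}$$

$$\|\Phi_1\|_{H^1_x}+\|(N'+1)^{1/2}\Phi^\sharp\|\le C_0\|\Phi\|_+,\tag{4.3}$$

$$\|\Phi_0\|^2=\|\Phi\|^2+O(\alpha^{-2})\|\Phi\|_+^2.\tag{4.4}$$

*Proof.* In this proof, constants $C$ do not depend on $L$ or $t$.

On the support of $\Phi^\sharp$ we have $|X|\le2\alpha^{-1/2}$ and $|x|\le2R$, and the field lies in

$$\mathcal S=\{\|\phi'/2\alpha\|_{0,L}\le C\sqrt t\}.$$

Hence $\Phi_0$ and $\Phi_1$ also vanish for fields outside $\mathcal S$. Since $q=2\alpha\sqrt{2/M}\,s(0)$ and $s(X)=0$, (3.3) gives, on the support of $\Phi^\sharp$,

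$$q=-\sqrt{2M}\,\alpha\big(I+O(\sqrt{\rho_0}+|X|)\big)X.\tag{4.5}$$

By (4.1) and $\int G\nabla G=0$,

$$\langle\Phi^\sharp,A\Phi^\sharp\rangle=\langle\chi\Phi,A\chi\Phi\rangle+\langle\partial_jG,\partial_lG\rangle\langle\chi\Phi,\Gamma_{jl}\chi\Phi\rangle.$$

Here $\langle\partial_jG,\partial_lG\rangle=(\frac12+o(1))M\alpha^2\delta_{jl}$. So by (3.5), the last term equals $(\frac34+O(\sqrt t)+o(1))\|\chi\Phi\|^2$. By (4.5), the same is true of $\frac14\||q|\Phi^\sharp\|^2$. These two terms cancel the $-\frac32$ in (2.4). Using also (3.13) and (3.9), we obtain

$$\big\langle\Phi^\sharp,(H-\alpha^2e_{\rm P}+\tfrac14|q|^2-E_B)\Phi^\sharp\big\rangle\le\langle\Phi,A\Phi\rangle+(C\sqrt t+o(1))\|\Phi\|_+^2.\tag{4.6}$$

Now

$$H-\alpha^2e_{\rm P}=\alpha^2h+N'-\alpha\phi'(v_x-g),\qquad\int\psi(x)^2(v_x-g)\,dx=0.$$

Completing the square in $\Phi_1$ shows that the left side of (4.6) is at least $\mathcal Q-\mathcal C$, where

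$$\mathcal Q=\langle\Phi_0,\mathbb H\Phi_0\rangle+\big\|h^{1/2}\big(\Phi_1-h^{-1}\phi'(v_x)\psi\Phi_0\big)\big\|^2+\alpha^{-2}\langle\Phi_1,N'\Phi_1\rangle,$$

$$\mathcal C=\alpha^{-1}\langle\Phi_1,\phi'(v_x-g)\Phi_1\rangle.$$

By (F1), (F3) and (2.3),

$$\mathcal I:=\|\Phi_1\|_{H^1_x}^2+\langle\Phi^\sharp,(N'+1)\Phi^\sharp\rangle\le C(\mathcal Q+\|\Phi\|^2).$$

We split $\mathcal C$ into three parts.

- The part with $v_x-v_x^L$ is at most $CL^{-1/2}\mathcal I$, by (2.1) for the shifted field.
- For $|x|\le2R$, (3.2) gives $|\phi'(v_x^L-g)|\le C\sqrt t\,\alpha$ on $\mathcal S$. This part is at most $C\sqrt t\,\mathcal I$.
- For $|x|>2R$ we have $\Phi_1=-\alpha\psi\Phi_0$. By the decay of $\psi$, this part is $O(\alpha^{-\infty})\mathcal I$.

Choosing $L$ large and $t$ small gives (4.2) and (4.3). Finally, (4.4) follows from (4.3) and (3.9). ∎

Since $\mathbb H$ has a spectral gap, a suitable choice of the phase of $\Upsilon$ gives

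$$\|\Psi^\sharp-\psi\otimes\Upsilon\|\le C\sqrt\eta.\tag{4.7}$$

**Corollary 5.** *For $\Phi$ in the form domain of $H(P)$,*

$$\|\tilde D\Phi\|\le C\|\Phi\|_+,\qquad\|1_{\mathcal G}\dot X_j\Phi\|\le C\alpha^{-1}\|\Phi\|_+,\qquad\|\dot X_j\Phi\|\le\alpha^C\|\Phi\|_+.\tag{4.8}$$

*For the ground state,*

$$\|\dot X_j\Psi\|=o(\alpha^{-1}),\qquad\Big\|\Big(\Gamma_{jl}-\frac{\delta_{jl}}{2M\alpha^2}\Big)\Psi\Big\|=o(\alpha^{-2}).\tag{4.9}$$

*Proof.* First fix any $\eta$. By (3.8), (3.9) and (3.13), $\|\tilde D\bar\chi\Phi\|\le C\|\Phi\|_+$. Also

$$G(X)\tilde D\chi\Phi=(D-\alpha g)\Phi^\sharp-\partial_jG(X)(DX_j)\chi\Phi+\alpha(g-g_X)\Phi^\sharp.$$

Each term on the right has norm at most $C\|\Phi\|_+$, by (4.3), (3.5) and (4.1). With (3.4), this proves the first bound in (4.8).

On $\mathcal G$ we have $DX_j\cdot g_X=0$, so $\dot X_j=O(\alpha^{-2})-2DX_j\cdot\tilde D$ there. This gives the second bound. The third follows from the polynomial bounds on the coefficients of $\dot X_j$.

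The second claim in (4.9) follows from (3.5) and (3.10) with $t$ arbitrarily small. For the first claim it suffices, by (3.5) and (3.10), to show that

$$\|\chi\,(n_j)_X\cdot D\Psi\|\le C\sqrt\eta+o(1)$$

for every $\eta$. By (2.3) and (4.2), $\|n_j\cdot D\Psi^\sharp\|^2\le\eta$. On the other hand, up to $O(\alpha^{-\infty})$ in norm,

$$n_j\cdot D\Psi^\sharp=G(X)\chi\,n_j\cdot\tilde D\Psi+\big(\alpha\,n_j\cdot g_X-M\alpha^2X_l\,n_j\cdot DX_l\big)\Psi^\sharp.$$

Here

$$n_j\cdot g_X=-\sqrt{M/2}\,X_j+O(|X|^2),\qquad n_j\cdot DX_l=-\frac{\delta_{jl}+O(\sqrt t+|X|)}{\alpha\sqrt{2M}}.$$

The leading terms in the bracket cancel, leaving a vector of norm $O(\sqrt t)+o(1)$. Finally, $n_j\cdot\tilde D\Psi=(n_j)_X\cdot D\Psi+O(|X|)|\tilde D\Psi|$. ∎

## 5. Proof of Theorem 2

By (1.2), only the lower bound is needed. For $|P|\ge\sqrt{2M}\alpha$ it follows from the case $n=0$ in [BS2]. We may therefore pass to a sequence with $P/\alpha\to p\in\mathbb R^3$ along which $\mu_n$ converges.

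Conjugate by the Weyl operator of $\alpha g$, so that $\mathbb H$ is independent of $\alpha$. Represent the three modes $n_j$ on $L^2(\mathbb R^3,dz)$, with $z=-q/\sqrt{2M}$. Their vacuum is $G_0(z)=ce^{-M|z|^2/2}$. The state $c_p=e^{ip\cdot z}G_0$ has mean particle number $|p|^2/2M$. In the Fock space of the remaining modes, let $\Xi_0,\dots,\Xi_{n-1}$ be orthonormal eigenvectors of $\mathbb H$ with eigenvalues $\Lambda_0,\dots,\Lambda_{n-1}$.

Fix $\eta$. By the min-max principle, there are normalized $\Phi\in\mathcal H_P$ with

$$\langle\Phi,A\Phi\rangle\le\mu_n+o(1),\qquad\Phi_0\perp c_p\otimes\Xi_i\quad(i<n).$$

Along a subsequence $\Phi_0\rightharpoonup\Xi$, and hence $\Phi^\sharp\rightharpoonup\psi\otimes\Xi$.

For fixed $b\in\mathbb R^3$ we have $\mathcal U_{b/\alpha}\Phi^\sharp=e^{iP\cdot b/\alpha}G(X+b/\alpha)\chi\Phi$. Therefore, in norm,

$$G_0(\alpha X)\,\mathcal U_{b/\alpha}\Phi^\sharp=e^{ip\cdot b}G_0(\alpha X+b)\Phi^\sharp+o(1).$$

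Relation (4.5) holds on the supports of both sides. By (3.9), the set $\{\rho_0\ge t'\}$ carries norm $o(1)$ for every fixed $t'>0$. So we may replace $\alpha X$ by $z$.

In the shifted representation, $\mathcal U_{b/\alpha}$ is a translation by $b/\alpha$ times a Weyl operator. Since $\alpha(g_{b/\alpha}-g)\to-b\cdot\nabla g$ in $L^2$, it converges strongly to the unitary shift $z\mapsto z+b$. Taking weak limits gives

$$G_0(z)\,\Xi(z+b)=e^{ip\cdot b}G_0(z+b)\,\Xi(z)\qquad\text{for all }b.$$

Thus $\Xi=c_p\otimes\Xi'$ with $\Xi'\perp\Xi_0,\dots,\Xi_{n-1}$. It follows that

$$\langle\Xi,\mathbb H\Xi\rangle\ge\big(\Lambda_n+|p|^2/2M\big)\|\Xi\|^2.$$

The negative part of $\mathbb H-1$ is compact, so the form of $\mathbb H-1$ is weakly lower semicontinuous. Since $\|\Phi_0\|\to1$,

$$\liminf\langle\Phi_0,\mathbb H\Phi_0\rangle\ge\langle\Xi,\mathbb H\Xi\rangle+1-\|\Xi\|^2\ge\min\{1,\Lambda_n+|p|^2/2M\}.$$

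By (4.2), the left side is at most $\lim\mu_n+2\eta$. Letting $\eta\to0$ completes the proof. ∎

## 6. A one-particle counting problem

From now on the hypotheses of Theorem 1 hold. Note that $K\to\infty$ and

$$\alpha=K^2\max(K,|P|).\tag{6.1}$$

It suffices to treat sequences along which

$$\frac{(P,K)}{\max(K,|P|)}\to(p_1,p_2)\ne0,\qquad\beta K^4\to\beta_0.$$

Fix $B\ge1$, to be chosen in Section 8. Put $K_1=K^{9/10}$ and

$$e(k)=\frac{|P-k|^2}{2M\alpha^2},\qquad\mathcal V=\{f\in L^2:\hat f(k)=0\text{ for }|k-P|>B\alpha\}.$$

We also write $e$ for the Fourier multiplier. Split $f=f_<+f_>$ at $|k|=K_1$, and define

$$u=|\nabla|^{-1}f=u_<+u_>,\qquad w=(-\Delta)^{-1}u_>,$$

$$\mathfrak e(f)=\langle f,ef\rangle,\qquad\mathfrak w(f)=\int\psi^2|\nabla w|^2.$$

We need a standard Schatten class estimate. For $0<p\le1$, summing over the unit lattice cubes $Q_n$,

$$\|\psi\,b(-i\nabla)\|_{\mathfrak S_p}^p\le C_p\sum_n\|b\|_{L^2(Q_n)}^p.\tag{6.2}$$

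To prove it, the $p$-triangle inequality lets us assume that $b$ is supported in one cube $Q_n$. Take $\vartheta\in C_c^\infty$ equal to $1$ on $Q_0$, and factor the operator as

$$\big[\psi\,\vartheta(-i\nabla-n)\langle y\rangle^2\big]\,\big[\langle y\rangle^{-2}b(-i\nabla)\big].$$

The first factor is unitarily equivalent to a fixed operator with Schwartz kernel, which lies in every $\mathfrak S_p$. The second has Hilbert–Schmidt norm $C\|b\|_2$.

Now let $\mathsf Y=\psi\,b(-i\nabla)$, with the vector-valued symbol

$$b(k)=k|k|^{-3}(e(k)+\beta)^{-1/2}\,1_{|k|>K_1,\ |k-P|\le B\alpha}.$$

Then $\mathfrak w(f)=\|\mathsf Y(e+\beta)^{1/2}f\|^2$ for $f\in\mathcal V$. For $\lambda>0$, let $\nu_\lambda$ be the number of eigenvalues of $\mathsf Y^*\mathsf Y$ above $\lambda$, and put

$$V_\lambda=(2\pi)^{-3}\big|\{(y,k):\psi(y)^2>\lambda|k|^4(e(k)+\beta)\}\big|.$$

**Lemma 6.** *Both $K^{-3}\nu_\lambda$ and $K^{-3}V_\lambda$ converge to*

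$$W_\lambda=(2\pi)^{-3}\Big|\Big\{(y,\kappa):\psi(y)^2>\lambda|\kappa|^4\Big(\frac{|p_1-p_2\kappa|^2}{2M}+\beta_0\Big)\Big\}\Big|.$$

*This limit is positive, finite, and continuous in $\lambda$.*

*Proof.* For small $\varepsilon>0$ we remove two regions of momentum space.

Region I is $\{|k|\le\varepsilon K\}$. By (6.2), the corresponding part of $\mathsf Y$ satisfies

$$\|\mathsf Y_{\rm I}\|_{\mathfrak S_{1/2}}^{1/2}\le C\alpha^{1/2}\int_{|k|\le2\varepsilon K}|k|^{-1}|k-P|^{-1/2}dk\le C\varepsilon^{3/2}K^3.$$

Here we used (6.1), together with rearrangement if $|P|\le K$, and $|k-P|\ge|P|/2$ otherwise.

Region II is $\{|k|>K/\varepsilon\}\cup\{|k|>\varepsilon K,\ |k-P|<\varepsilon^5K\}$. By (6.1),

$$\|\mathsf Y_{\rm II}\|_{\mathfrak S_2}^2\le C\alpha^2\int_{\rm II}|k|^{-4}|k-P|^{-2}dk\le C\varepsilon K^3.$$

By Chebyshev's inequality, the same two integrals bound the contributions of these regions to $V_\lambda$.

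Let $b^\flat$ and $\mathsf Y^\flat$ be the remaining symbol and operator. The functions $\kappa\mapsto b^\flat(K\kappa)$ are uniformly bounded and have a common compact support. For fixed $\xi$ and almost every $\kappa$, $b^\flat(K\kappa+\xi)$ converges to a limit $b_\infty(\kappa)$ that does not depend on $\xi$. On the support of $b_\infty$,

$$|b_\infty(\kappa)|^{-2}=|\kappa|^4\big(|p_1-p_2\kappa|^2/2M+\beta_0\big).$$

The Fourier kernel of $\mathsf Y^{\flat*}\mathsf Y^\flat$ is $(2\pi)^{-3/2}\,b^\flat(k)\cdot b^\flat(k')\,\widehat{\psi^2}(k-k')$. Dominated convergence therefore gives, for all integers $m\ge1$,

$$K^{-3}\operatorname{Tr}(\mathsf Y^{\flat*}\mathsf Y^\flat)^m\to(2\pi)^{-3}\iint\big(\psi(y)^2|b_\infty(\kappa)|^2\big)^m\,dy\,d\kappa.$$

The positive level sets of $\psi^2|b_\infty|^2$ are null sets. By polynomial approximation, the rescaled counting function converges to the corresponding volume. Ky Fan's inequalities for singular values, followed by $\varepsilon\to0$, finish the proof. ∎

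## 7. One-phonon states

For $f\in\mathcal V$ define the $L^2$-valued function $\zeta=\zeta[f]=e^{iP\cdot X}f_X$, and the following vectors in $\mathcal H_P$:

$$Jf=D^*(\zeta\Psi),\qquad Tf=\zeta\cdot D\Psi,\qquad Sf=Jf+Tf.$$

By (2.2) and the regularity of $X$, these are bounded maps from $\mathcal V$ into the form domain.

Put $d_j=iP_j-\partial_j$. The derivatives of $\zeta$ with respect to $X$ are $\zeta_j=\zeta[d_jf]$ and $\zeta_{jl}=\zeta[d_jd_lf]$. On $\mathcal V$,

$$\|df\|^2=2M\alpha^2\mathfrak e(f),\qquad\|df\|\le B\alpha\|f\|,\qquad\|f\|_6\le C\|df\|.\tag{7.1}$$

The chain rule gives

$$[A,\zeta]=\zeta_j\dot X_j-\Gamma_{jl}\zeta_{jl}=\dot X_j\zeta_j+\Gamma_{jl}\zeta_{jl}.$$

Write $U=v_x\cdot\zeta=e^{iP\cdot X}u(x-X)$. The canonical commutation relations and $A\Psi=0$ yield two exact identities:

$$(A-1)Jf=-\alpha U\Psi+\mathcal Rf,\qquad\mathcal Rf=D^*\big(\zeta_j\dot X_j\Psi-\zeta_{jl}\Gamma_{jl}\Psi\big),\tag{7.2}$$

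$$(A+1)Tf=\alpha U\Psi+\dot X_jTd_jf+\Gamma_{jl}Td_jd_lf.\tag{7.3}$$

They hold in the form sense. One checks them against vectors with finitely many phonons of bounded momentum, which form a form core.

Let $\mathcal V_0\subset\mathcal V$ be defined by the finitely many conditions

$$f\perp\partial^\nu g\quad(|\nu|\le6),\qquad f_<\perp g.$$

Call a quantity $r(f)\ge0$ **negligible** if $r(f)\le o(1)\,\mathfrak e(f)^{1/2}$, uniformly on a subspace of $\mathcal V_0$ of codimension $o(K^3)$. Finite sums of negligible quantities are negligible. We use three criteria.

**(N1)** A quantity bounded by $o(\alpha^{-1})\|df\|$ is negligible, by (7.1).

**(N2)** The quantity $\|\mathsf Ze^{1/2}f\|$ is negligible if $\|\mathsf Z\|_{\mathfrak S_p}^p=o(K^3)$ for some fixed $p>0$. In particular, $\|\int\hat f(k)Z_k\,dk\|$ is negligible if $\int\|Z_k\|^2e(k)^{-1}dk=o(K^3)$.

**(N3)** The quantities $\alpha^{-1}\|Td_jf\|$ and $\alpha^{-2}\|Td_jd_lf\|$ are negligible. Indeed, for $f\perp g$ we have $Tf=\zeta\cdot\tilde D\Psi$. So by (4.8),

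$$\|T|_{\mathcal V\cap g^\perp}\|_{\mathfrak S_2}\le\|\tilde D\Psi\|\le C.\tag{7.4}$$

Hence $T$ has norm $O(K^{-1/2})$ on a subspace of codimension $O(K)$, and (7.1) applies.

**Lemma 7.** *The following quantities are negligible:*

$$\|(A+1)Tf-\alpha U\Psi\|_-,\qquad\|Tf\|,\qquad\big|\|Tf\|_+-\mathfrak w(f)^{1/2}\big|.$$

*Proof.* By antisymmetry, (4.8) and (3.10),

$$\|\dot X_jTd_jf\|_-\le C\alpha^{-1}\|Tdf\|+O(\alpha^{-\infty})\|df\|.$$

The last term in (7.3) is bounded similarly, using (3.5). So the first claim follows from (N1) and (N3).

For the other claims we compare $Tf$ with

$$\Theta f=\alpha^{-1}F\Psi,\qquad F=e^{iP\cdot X}w(x-X).$$

*Step 1: the vector $\Theta f$.* Since $\int_{|k|>K_1}|k|^{-4}|k-P|^{-2}dk\to0$, the Cauchy–Schwarz inequality gives

$$\|w\|_\infty+\|\nabla w\|_\infty=o(1)\|df\|.\tag{7.5}$$

So $\|\Theta f\|$ is negligible.

Let $F_j,F_{jl}$ be the derivatives of $F$ with respect to $X$, and let $\partial_x$ denote differentiation at fixed $X$. Since $\int_{|k|>1}|k|^{-4}dk<\infty$,

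$$|F_j|+|\partial_xF_j|+\alpha^{-1}|F_{jl}|\le C\|df\|.$$

By the chain rule, with $u_>$ and $w$ evaluated at $x-X$,

$$\begin{aligned}A\Theta f={}&\alpha e^{iP\cdot X}\big(u_>\Psi-2\nabla w\cdot\nabla_x\Psi\big)\\&+\alpha^{-1}\big(F_j\dot X_j-F_{jl}\Gamma_{jl}-2\alpha^2\partial_xF_j\cdot\nabla_xX_j\big)\Psi.\end{aligned}$$

The second line is negligible by (4.9), (3.5) and (3.10). Therefore

$$\|Tf-\Theta f\|_+\le\|\alpha e^{iP\cdot X}u_<\Psi\|_-+2\|\alpha e^{iP\cdot X}\nabla w\cdot\nabla_x\Psi\|_-+\text{negligible}.\tag{7.6}$$

*Step 2: a decomposition centered at $X$.* Fix one admissible pair $L,t$ in Proposition 4. For fields in $\mathcal S$, let $X_*(\phi)$ be the zero of $s$ in $B(0,r_0)$. It is independent of $x$, and it equals $X$ on the support of $\Phi^\sharp$. Write

$$\Phi^\sharp=\psi_*\Phi_0+\alpha^{-1}\Phi_2,\qquad\psi_*=\psi(x-X_*).$$

Since $\alpha\||X_*|\Phi_0\|\le\alpha\||X|\Phi^\sharp\|\le C\|\Phi\|$, (4.3) implies

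$$\|\Phi_2\|_{H^1_x}\le C\|\Phi\|_+,\qquad\|\langle x\rangle\Psi_2\|\le CR.$$

For the last bound, note that $\Psi_2=-\alpha\psi_*\Psi_0$ when $|x|>2R$.

For $f\in\mathcal V_0$ we have

$$\int\psi^2u_<=g\cdot f_<=0,\qquad2\int\psi\nabla\psi\cdot\nabla w=g\cdot f_>=0.\tag{7.7}$$

The first identity allows us to write

$$u_<(r)=\int_{|k|\le K_1}\hat f(k)\,\xi_k(r)\,dk,\qquad\xi_k(r)=\frac{e^{ik\cdot r}-\int\psi(y)^2e^{ik\cdot y}dy}{(2\pi)^{3/2}|k|}.$$

Here $|\xi_k(r)|\le C\min(\langle r\rangle,|k|^{-1})$. In particular $|u_<(x-X)|\le\alpha^C\|df\|$.

By this bound, (7.5), (3.10) and (4.1), we may replace $\Phi,\Psi$ by $\Phi^\sharp,\Psi^\sharp$ when testing the two vectors in (7.6) against $\Phi$. The error is $O(\alpha^{-\infty})\|df\|\|\Phi\|$. After this replacement, $u_<$ and $w$ are evaluated at $x-X_*$. In both pairings, the term containing both $\Phi_0$ and $\Psi_0$ vanishes by (7.7).

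*Step 3: low momenta.* The remaining terms give

$$\|\alpha e^{iP\cdot X}u_<\Psi\|_-\le C\|\psi u_<\|+C\alpha^{-1}\|u_<\Psi_2\|+\text{negligible}.$$

The spectral gap of $h$ and (7.7) give $\|\psi u_<\|\le C\|\psi\nabla u_<\|$. By (6.1), the symbol $k|k|^{-1}e(k)^{-1/2}1_{|k|\le K_1}$ has $L^2$ norm at most $CK^3$ on each unit cube. For $p=1/20$, the right side of (6.2) is thus at most $CK_1^3K^{3/20}=o(K^3)$. By (N2), $\|\psi u_<\|$ is negligible.

For the second term, the integral in (N2) is at most

$$C\int\frac{\min(R,|k|^{-1})^2}{|k-P|^2}\,dk\le C\min(R,|P|^{-1}).$$

This is $o(K^3)$, because $K^3=\alpha=R^2$ when $|P|\le1$.

*Step 4: high momenta.* In the same way, up to a negligible term,

$$\|\alpha e^{iP\cdot X}\nabla w\cdot\nabla_x\Psi\|_-\le C\|\nabla w\cdot\nabla_x\Psi^\sharp\|_{H^{-1}_x}+C\Big\|\int\psi_*\nabla w\cdot\nabla_x\Psi_2\,dx\Big\|.$$

Both terms have the form required in (N2). The phase $e^{-ik\cdot X_*}$ does not depend on $x$, so $\|Z_k\|^2\le C|k|^{-4}m(k)1_{|k|>K_1}$, where

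$$m(k)=\|e^{ik\cdot x}\nabla_x\Psi^\sharp\|_{H_x^{-1}}^2+\Big\|\int e^{ik\cdot x}\psi_*\nabla_x\Psi_2\,dx\Big\|^2.$$

The first summand is the convolution of $\langle k\rangle^{-2}$ with a measure of bounded mass. The second is bounded in $L^\infty$, and also in $L^1$ by Plancherel's theorem. Hence $\|m\|_4\le C$. Hölder's inequality and (6.1) give

$$\int\frac{\|Z_k\|^2}{e(k)}\,dk\le\frac{C\alpha^2}{K_1^{7/4}\max(K_1,|P|)^2}\le CK^{21/8}=o(K^3).$$

*Step 5: conclusion.* We have shown that $\|Tf-\Theta f\|_+$ is negligible. Hence $\|Tf\|$ is negligible too.

The ground state identity reads $\langle\Theta f,A\Theta f\rangle=\alpha^{-2}\|(\mathbb DF)\Psi\|^2$. It shows that $\|\Theta f\|_+$ and $\|\nabla w(x-X)\Psi\|$ differ by a negligible amount. By Step 2 and (4.4), the latter norm differs from $\mathfrak w(f)^{1/2}$ by $O(\alpha^{-1})\|\nabla w\|_\infty$. This is negligible by (7.5). ∎

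**Proposition 8.** *The map $S:\mathcal V\to\mathcal H_P$ has closed range. Uniformly on a subspace of $\mathcal V$ of codimension $o(K^3)$,*

$$\|(A-1)Sf-Sef\|_-=o(1)\,\mathfrak e(f)^{1/2},\tag{7.8}$$

$$\|Sf\|^2=(1+o(1))\|f\|^2,\tag{7.9}$$

$$\langle Sf,(A-1)Sf\rangle=\mathfrak e(f)-2\mathfrak w(f)+o(1)\big(\mathfrak e(f)+\mathfrak w(f)\big).\tag{7.10}$$

*Proof of (7.8).* Let $Y$ be an invariant function and $f'\perp g$. Then $\overline{\zeta[f']}\cdot D=\overline{\zeta[f']}\cdot\tilde D$, so (4.8) gives

$$\|D^*(\zeta[f']Y)\|_-\le C\|f'\|\|Y\|.$$

Since $e=-d_jd_j/(2M\alpha^2)$, it follows from (4.9) and (7.1) that

$$\|\mathcal Rf-Jef\|_-\ \text{ is negligible}.\tag{7.11}$$

By (7.2),

$$(A-1)Sf-Sef=(\mathcal Rf-Jef)+\big((A+1)Tf-\alpha U\Psi\big)-2Tf-Tef.$$

So (7.8) follows from (7.11), Lemma 7 and (N3).

*Proof of (7.9) and of the closed range.* Write $\zeta'=\zeta[f']$. The commutation relations give

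$$\langle Jf,D^*(\zeta'Y)\rangle=\langle f,f'\rangle\langle\Psi,Y\rangle+\mathbb E\big[(Tf')\,\bar\zeta\cdot DY\big]+\mathbb E\,\mathcal E,\tag{7.12}$$

where

$$\begin{aligned}\mathcal E={}&(\bar\zeta\cdot DX_l)(Td_lf')Y+(\zeta'\cdot DX_m)(\bar\zeta_m\cdot DY)\Psi\\&+(\zeta'_l\cdot DX_m)(\bar\zeta_m\cdot DX_l)\Psi Y.\end{aligned}$$

Suppose that $f,f'\perp\partial^\nu g$ for $|\nu|\le2$, and that $\|Y\|+\|DY\|\le\alpha^C$. Then $\mathcal E$ vanishes on $\mathcal G$, by (3.5). Each of its terms contains $\Psi$ or $D\Psi$. So (3.6), (3.10) and (7.1) give

$$\mathbb E\,\mathcal E=O(\alpha^{-\infty})\|df\|\|f'\|.$$

Taking $f'=f$ and $Y=\Psi$ yields

$$\|Jf\|^2=\|f\|^2+\|Tf\|^2+O(\alpha^{-\infty})\|f\|^2.\tag{7.13}$$

Since $\mathfrak e(f)\le C\|f\|^2$, Lemma 7 now gives (7.9). Also, $J$ is bounded below on $\mathcal V_0$, and $T$ is compact by (7.4). Hence $S=J+T$ has closed range.

*Proof of (7.10).* Write $\approx$ for equality up to $o(1)(\mathfrak e+\mathfrak w)$, uniformly on a subspace of $\mathcal V_0$ of codimension $o(K^3)$.

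Apply (7.12) with $(f',Y)=(d_jf,\dot X_j\Psi)$ and with $(f',Y)=(d_jd_lf,\Gamma_{jl}\Psi)$. The required bounds on $Y$ follow from (2.2) and (3.6). By (3.6), (3.7) and (3.10), up to errors of norm $O(\alpha^{-\infty})\|df\|$,

$$\bar\zeta\cdot D(\dot X_j\Psi)=\dot X_j\overline{Tf}+2\Gamma_{jl}\overline{Td_lf},\qquad\bar\zeta\cdot D(\Gamma_{jl}\Psi)=\Gamma_{jl}\overline{Tf}.$$

Splitting into $\mathcal G$ and its complement, we bound the middle terms in (7.12) by

$$\begin{aligned}&C\alpha^{-1}\|Tdf\|\|Tf\|_++C\alpha^{-2}\big(\|Tdf\|^2+\|Td^2f\|\|Tf\|\big)\\&\quad+O(\alpha^{-\infty})\|df\|\big(\|df\|+\|Tf\|_+\big).\end{aligned}$$

This is $\approx0$ by (N3) and Lemma 7. Moreover $\langle\Psi,\dot X_j\Psi\rangle=0$, because $\Psi$ is real and $\dot X_j$ is real and antisymmetric. By (4.9),

$$\langle Jf,\mathcal Rf\rangle\approx\langle d_jf,d_lf\rangle\langle\Psi,\Gamma_{jl}\Psi\rangle\approx\mathfrak e(f).$$

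Next, Lemma 7 gives $\alpha\langle Tf,U\Psi\rangle\approx\|Tf\|_+^2\approx\mathfrak w(f)$. Also

$$\langle Jf,U\Psi\rangle-\langle Tf,U\Psi\rangle=\mathbb E\big[\Psi^2(\bar\zeta\cdot DX_j)(v_x\cdot\zeta_j)\big]=O(\alpha^{-\infty})\|df\|^2,$$

by (3.6), (3.7), (3.10) and $|v_x\cdot\zeta_j|\le\alpha^C\|df\|$.

Finally, (7.13) and (7.4), applied to $ef$, give $\|Jef\|\le C\mathfrak e(f)^{1/2}$. With (7.11) and Lemma 7, this shows $\langle Tf,\mathcal Rf\rangle\approx0$.

Inserting these estimates into (7.2), and using Lemma 7 once more, we obtain

$$\langle Jf,(A-1)Jf\rangle\approx\mathfrak e-\mathfrak w,\qquad\langle Tf,(A-1)Jf\rangle\approx-\mathfrak w,\qquad\langle Tf,(A-1)Tf\rangle\approx\mathfrak w.$$

Adding them, with the middle term counted twice, gives (7.10). ∎

## 8. Proof of Theorem 1

For the upper bound we must show that the range of $S$ accounts for all low-energy states, apart from a bounded number.

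**Lemma 9.** *There are constants $B\ge1$, $c>0$ and $m\in\mathbb N$ with the following property. For large $\alpha$, the form domain of $H(P)$ has a subspace $\mathcal W$ of codimension at most $m$ such that*

$$\langle\Phi,(A-1)\Phi\rangle\ge c\|\Phi\|_+^2\qquad\text{for all }\Phi\in\mathcal W\text{ with }\Phi\perp S\mathcal V.$$

*Proof.* Let $\omega=\min\sigma(\Omega)>0$. Consider an eigenvector of $d\Gamma(\Omega)$ with at least two particles and energy at most $1+\omega/2$. It involves only frequencies at most $1-\omega/2$, and there are finitely many of these. So the spectral subspace of $\mathbb H$ for $[0,1+\omega/2]$ is the orthogonal sum of a finite-dimensional space $\mathcal K_0$ and

$$\mathcal K_1=\{a^\dagger(f)\Upsilon:\ f\perp g,\partial_1g,\partial_2g,\partial_3g\}.$$

For these $f$ we have $\|a^\dagger(f)\Upsilon\|\ge\|f\|$.

Fix a small $\eta$ in Proposition 4, and choose $B\ge1$ with $e^{-B^2/4M}\le\sqrt\eta$. In the rest of this proof, $C$ is independent of $\eta$ and $B$.

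By (7.4), imposing at most $1+C/\eta$ linear conditions on $\Phi$ ensures $\|T^*\Phi\|\le\sqrt\eta\,\|\Phi\|$. Define $\mathcal W$ by these conditions and by $\Phi_0\perp\mathcal K_0$. If $\Phi\in\mathcal W$ is orthogonal to $S\mathcal V$, then

$$|\langle Jf',\Phi\rangle|\le\sqrt\eta\,\|f'\|\|\Phi\|\qquad(f'\in\mathcal V).\tag{8.1}$$

Let $f$ be a unit vector orthogonal to $g$ and to all $\partial_jg$. By (4.7) and (4.3),

$$|\langle a^\dagger(f)\Upsilon,\Phi_0\rangle|\le|\langle\Psi^\sharp,\bar f\cdot D\Phi^\sharp\rangle|+C\sqrt\eta\,\|\Phi\|_+.$$

On the support of $\Phi^\sharp$ we have $|\bar f\cdot DX|\le C|X|/\alpha$. Together with (3.4), this shows that the terms in which $D$ falls on $G(X)\chi$ are $o(1)\|\Phi\|$. By (4.1) and (3.10),

$$\langle\Psi^\sharp,\bar f\cdot D\Phi^\sharp\rangle=\big\langle\zeta[f^G]\Psi,D\Phi\big\rangle+o(1)\|\Phi\|_+,\qquad f^G=\int G(y)^2e^{-iP\cdot y}f_{-y}\,dy.$$

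The map $f\mapsto f^G$ is a Fourier multiplier of modulus at most one. It equals $e^{-|k-P|^2/(4M\alpha^2)}+o(1)$, uniformly in $k$. Split $f^G=f'+f''$ with $f'\in\mathcal V$ and $f''\perp\mathcal V$.

The contribution of $f'$ is $\langle Jf',\Phi\rangle$, which is controlled by (8.1). The contribution of $f''$ is at most

$$\|f''\|\|\tilde D\Phi\|+\alpha|\langle f'',g\rangle|\|\Phi\|\le(C\sqrt\eta+o(1))\|\Phi\|_+.$$

Here we used (4.8), the rapid decay of $\hat g$, and the fact that the Fourier transform of $f''$ is supported in $|k|\ge\alpha/2$.

Thus the projection of $\Phi_0$ onto $\mathcal K_0\oplus\mathcal K_1$ has norm at most $C\sqrt\eta\,\|\Phi\|_+$. By (4.2) and (4.4),

$$\langle\Phi,A\Phi\rangle\ge(1+\omega/2)\|\Phi\|^2-C\eta\|\Phi\|_+^2.$$

For small $\eta$ this proves the lemma. ∎

We now fix this $B$. Let $\mathcal V_1$ be the subspace from Proposition 8, and put $\mathfrak e_\beta(f)=\mathfrak e(f)+\beta\|f\|^2$. By (7.9) and (7.10), uniformly on $\mathcal V_1$,

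$$\langle Sf,(A-1+\beta)Sf\rangle=\mathfrak e_\beta-2\mathfrak w+o(1)(\mathfrak e_\beta+\mathfrak w).\tag{8.2}$$

**Lower bound.** Let $\lambda>\frac12$. The space $(e+\beta)^{1/2}\mathcal V$ is dense in $\mathcal V$. So $\mathcal V$ contains a subspace of dimension $\nu_\lambda$ on which $\mathfrak w(f)>\lambda\mathfrak e_\beta(f)$ for $f\ne0$. On its intersection with $\mathcal V_1$, the form (8.2) is negative definite. In particular $S$ is injective there. The min-max principle gives

$$\mathcal N(\alpha,P,\beta)\ge\nu_\lambda-o(K^3).$$

**Upper bound.** Let $0<\lambda<\frac12$. There is a subspace $\mathcal V_2\subset\mathcal V_1$, of codimension at most $\nu_\lambda+o(K^3)$ in $\mathcal V$, on which $\mathfrak w\le\lambda\mathfrak e_\beta$.

Since $S$ has closed range, every $\Phi$ in the form domain can be written as

$$\Phi=Sf+\Phi',\qquad\Phi'\perp S\mathcal V,$$

with $f$ and $\Phi'$ depending linearly on $\Phi$. The vector $\Phi'$ is again in the form domain. The requirements $f\in\mathcal V_2$ and $\Phi'\in\mathcal W$ define a subspace of codimension at most $\nu_\lambda+o(K^3)$.

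On this subspace we use (8.2), (7.8), the orthogonality $\Phi'\perp S(e+\beta)f$, and Lemma 9. For large $\alpha$ they give

$$\langle\Phi,(A-1+\beta)\Phi\rangle\ge(1-2\lambda-o(1))\,\mathfrak e_\beta(f)-o(1)\,\mathfrak e(f)^{1/2}\|\Phi'\|_++c\|\Phi'\|_+^2\ge0.$$

Hence

$$\mathcal N(\alpha,P,\beta)\le\nu_\lambda+o(K^3).$$

Apply Lemma 6 and let $\lambda\to\frac12$ in both bounds. This gives

$$\lim K^{-3}\mathcal N(\alpha,P,\beta)=W_{1/2}=\lim K^{-3}V_{1/2}\in(0,\infty),$$

which is the Weyl law. The two explicit formulas follow by evaluating $W_{1/2}$ at $\beta_0=0$, first for $(p_1,p_2)=(0,1)$ and then for $|p_1|=1$, $p_2=0$. ∎

## References

Numbering of cited statements follows the arXiv versions.

- [Br] M. Brooks, *Proof of the Landau–Pekar formula for the effective mass of the polaron at strong coupling*, arXiv:2409.08835.
- [BM] M. Brooks, D. Mitrouskas, *Asymptotic series for low-energy excitations of the Fröhlich polaron at strong coupling*, arXiv:2306.16373.
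- [BS1] M. Brooks, R. Seiringer, *The Fröhlich polaron at strong coupling, Part I: The quantum correction to the classical energy*, Commun. Math. Phys. 404 (2023), 287–337.
- [BS2] M. Brooks, R. Seiringer, *The Fröhlich polaron at strong coupling, Part II: Energy-momentum relation and effective mass*, arXiv:2211.03353.
- [FRS] D. Feliciangeli, S. Rademacher, R. Seiringer, *Persistence of the spectral gap for the Landau–Pekar equations*, Lett. Math. Phys. 111 (2021), 19; arXiv:2009.06430.
- [Gr] E. P. Gross, *Strong coupling polaron theory and translational invariance*, Ann. Phys. 99 (1976), 1–29.
- [LMM] J. Lampart, D. Mitrouskas, K. Myśliwy, *On the global minimum of the energy-momentum relation for the polaron*, arXiv:2206.14708.
- [LR] I. B. Levinson, E. I. Rashba, *Threshold phenomena and bound states in the polaron problem*, Usp. Fiz. Nauk 111 (1973), 683–718.
- [Li] E. H. Lieb, *Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation*, Stud. Appl. Math. 57 (1977), 93–105.
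- [LT] E. H. Lieb, L. E. Thomas, *Exact ground state energy of the strong-coupling polaron*, Commun. Math. Phys. 183 (1997), 511–519.
- [LY] E. H. Lieb, K. Yamazaki, *Ground-state energy and effective mass of the polaron*, Phys. Rev. 111 (1958), 728.
- [Mi] D. Mitrouskas, *Absence of excited bound states for all fibers of the Fröhlich polaron at weak coupling*, arXiv:2611.09586.
- [MMS] D. Mitrouskas, K. Myśliwy, R. Seiringer, *Optimal parabolic upper bound for the energy-momentum relation of a strongly coupled polaron*, arXiv:2203.02454.
- [MS] D. Mitrouskas, R. Seiringer, *Ubiquity of bound states for the strongly coupled polaron*, Pure Appl. Anal. 5 (2023), 973–1008; arXiv:2211.03606.
- [Mø] J. S. Møller, *The polaron revisited*, Rev. Math. Phys. 18 (2006), 485–517.
- [Sc] T. Schmidt, *The Fröhlich polaron at large total momentum in d = 3*, arXiv:2610.16081.
- [Se] R. Seiringer, *Absence of excited eigenvalues for Fröhlich type polaron models at weak coupling*, J. Spectr. Theory 13 (2023), 1045–1055.
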